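\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\title[Kuzmin's Degree for Two Matrices]{Invariants of Two Matrices Need Generators in Every Degree up to Kuzmin's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_{n,2}$ be the algebra of conjugation invariants of two complex $n\times n$ matrices. We prove that for $n\geq 4$ every homogeneous generating set of $C_{n,2}$ has an element of each degree from $1$ to $n(n+1)/2$. Kuzmin's conjecture predicts that no higher degree is needed for any number of matrices. The generators are detected by explicit linear functionals indexed by partitions with distinct parts. For even $n$, the functional of top degree extends to an infinite family the generator of degree ten found by computer for $n=4$. We also prove a lower bound of Kuzmin's kind for every simple Lie algebra.
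\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many matrices must be present before their invariants require a generator of Kuzmin's degree $n(n+1)/2$.

Let $C_{n,r}=\C[M_n(\C)^{r}]^{\GL_n}$ be the graded algebra of polynomial functions of $r$ matrices that are invariant under simultaneous conjugation, and let $C_{n,r}^+$ be its ideal of positive degree. A homogeneous invariant is {\it indecomposable} if its image in
$$Q_{n,r}=C_{n,r}^+/(C_{n,r}^+)^2$$
is not zero. Homogeneous elements of positive degree generate $C_{n,r}$ exactly when they span $Q_{n,r}$. So the degrees in a minimal generating set are those in which $Q_{n,r}$ is non-zero.

By a theorem of Kuzmin, three matrices have an indecomposable invariant of degree $n(n+1)/2$. For two matrices this is false when $n=2$, and computations show that it is true when $n=3,4,5$. We settle all sizes.

\begin{thm}\label{intro}
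For every $n\geq 3$, the algebra $C_{n,2}$ has an indecomposable element of degree $n(n+1)/2$. For every $n\geq 4$, it has one in each degree $1,2,\dots,n(n+1)/2$.
\end{thm}

This is a lower bound. The matching upper bound is predicted by Kuzmin's conjecture, which we do not prove.

The rest of this section gives the background, states the result in a finer form, and deduces Theorem \ref{intro} from it. Section 2 gives a test for indecomposability in terms of a polynomial in commuting variables. Section 3 constructs polynomials that pass the test; the main work is the case responsible for even $n$. Section 4 treats other simple Lie algebras.

\subsection{The Fundamental Theorems}

Let $A=\C\langle x,y\rangle$ be the free associative algebra, and let $A^+$ be the span of the non-empty words. The space $A^+/[A,A]$ has the non-empty cyclic words as a basis. Let $T$ be its symmetric algebra, and write $\tr(u)\in T$ for the class of $u\in A^+$. Evaluation on matrices is a homomorphism $T\to C_{n,2}$.

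For $u_0,\dots,u_n\in A^+$ and a permutation $\sigma$ of $\{0,\dots,n\}$, let $\tr_\sigma(u_0,\dots,u_n)$ be the product of the elements $\tr(u_{i_1}\cdots u_{i_j})$ over the cycles $(i_1\cdots i_j)$ of $\sigma$.

\begin{thm}[Procesi \cite{P}, Razmyslov \cite{Ra}]\label{sft}
The map $T\to C_{n,2}$ is onto. Its kernel is the ideal generated by the elements
\begin{equation}\label{fund}
\sum_{\sigma}\sgn(\sigma)\,\tr_\sigma(u_0,\dots,u_n),\qquad u_0,\dots,u_n\in A^+.
\end{equation}
\end{thm}

This is the only outside result used in the proof of Theorem \ref{intro}.

\subsection{Earlier Work}

Let $d(n)$ be the least integer such that the identity $u^n=0$ forces all products of $d(n)$ elements to vanish in a non-unital algebra of characteristic zero. By work of Procesi and Formanek, $C_{n,r}$ is generated in degree at most $d(n)$, and this is sharp for large $r$; see \cite{DF}. Razmyslov \cite{Ra} proved $d(n)\leq n^2$, and Goel \cite{Go} has recently lowered this to $n^2-2$ for $n\geq3$. Kuzmin \cite{Ku} proved $d(n)\geq n(n+1)/2$ and conjectured equality. The conjecture is known for $n\leq 4$ \cite{VL}, and for two-generated algebras when $n=5$ \cite{SZ}.

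Kuzmin shows that the word $w=yxyx^2\cdots yx^{n-1}$ is not a consequence of $u^n=0$; see \cite{DF,Do} for proofs. It follows that $\tr(wz)$ is indecomposable when $z$ is a {\it third} matrix. Passing to two matrices is not a formality, because a trace is unchanged by rotating its word. The natural functional that detects Kuzmin's example takes the sign of the arrangement of the exponents $0,1,\dots,n-1$. For even $n$, rotation reverses this sign, so the functional is not defined on cyclic words in $x$ and $y$.

Minimal generators of $C_{n,2}$ are known for $n\leq5$. They have degrees $1,2$ for $n=2$, and degrees $1,2,3,4,6$ for $n=3$ \cite{Te}. For $n=4$, Drensky and Sadikova \cite{DS} found $32$ generators by computer. One of them has degree ten, and its bidegree is $(5,5)$, not the bidegree $(6,4)$ suggested by Kuzmin's word. Djokovi\'c \cite{Dj} computed $173$ generators for $n=5$, with degrees up to $15$. We have not found Theorem \ref{intro} in the literature for larger $n$.

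\subsection{Main Results}

A {\it strict partition} is a sequence $\lambda=(\lambda_1>\cdots>\lambda_\ell>0)$ of integers, with $\ell\geq1$. Its size is $|\lambda|=\sum\lambda_i$. Bidegrees refer to the ordered pair $(x,y)$.

\begin{thm}\label{main}
Let $\lambda$ be a strict partition with $\ell\neq 2$ parts and with $\lambda_1\leq n$. Let $k$ be the odd one of the integers $\ell$ and $\ell+1$. Then $C_{n,2}$ has an indecomposable element of bidegree $(|\lambda|-k,\,k)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{intro}]
The first assertion is the case $\lambda=(n,n-1,\dots,1)$.

For the second, the sizes of the strict partitions with $\ell$ parts and $\lambda_1\leq n$ fill the interval of integers
$$\left[\binom{\ell+1}{2},\ \binom{\ell+1}{2}+\ell(n-\ell)\right].$$
If $\ell<n$, its right endpoint is at least $\binom{\ell+2}{2}-1$. Hence the intervals for $\ell=3,\dots,n$ cover $[6,n(n+1)/2]$. The interval for $\ell=1$ is $[1,n]$. This leaves only degree $5$ when $n=4$, which is supplied by Remark \ref{small} below.
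\end{proof}

\begin{cor}
Let $n\geq 4$ and $r\geq 2$. Then $Q_{n,r}$ is non-zero in the degrees $1,\dots,n(n+1)/2$. If Kuzmin's conjecture holds for $n$, these are exactly the degrees of a minimal generating set of $C_{n,r}$, whatever the value of $r\geq2$.
\end{cor}

\begin{proof}
Setting all but two matrices equal to zero gives a graded surjection $Q_{n,r}\to Q_{n,2}$. On the other hand, $Q_{n,r}$ vanishes above degree $d(n)$.
\end{proof}

\begin{cor}
Let $n\geq4$. The algebra of real polynomial invariants of one complex $n\times n$ matrix under unitary similarity needs a generator in each degree from $1$ to $n(n+1)/2$.
\end{cor}

\begin{proof}
The entries of $X$ and $X^*$ are coordinates on the complexification of the real vector space $M_n(\C)$, and $\mathrm{U}(n)$ is Zariski dense in $\GL_n$. So the complexification of this graded algebra is $C_{n,2}$.
\end{proof}

If more variables are allowed, Kuzmin's bound has a counterpart in every Lie type.

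\begin{thm}\label{lie}
Let $\g$ be a complex simple Lie algebra of rank $l$, with Coxeter number $h$, positive roots $\Phi^+$ and adjoint group $G$. Then $\C[\g^{l+2}]^G$ has an indecomposable element of degree $|\Phi^+|+h$.
\end{thm}

\section{A Test for Indecomposability}

A {\it trace of degree $m$} is a linear map $f:A^+\to\C$ that vanishes on commutators and on all words of length other than $m$.

\begin{lem}\label{dual}
Suppose that $f$ is a trace of degree $m$ with $f(u^{n+1})=0$ for all $u\in A^+$. If $w$ is a word with $f(w)\neq0$, then $\tr(w)$ is indecomposable in $C_{n,2}$.
\end{lem}

\begin{proof}
Define a linear functional on $T$ by sending $\tr(u)$ to $f(u)$, and sending constants and all products of two or more factors $\tr(u)$ to zero. Only the $(n+1)$-cycles contribute to its value on \eqref{fund}, which is therefore
$$(-1)^n\sum_{\pi\in S_n}f(u_0u_{\pi(1)}\cdots u_{\pi(n)}).$$
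Since $f$ vanishes on commutators, this is a multiple of the full polarization of $f(u^{n+1})$. So it is zero. The functional also kills the product of \eqref{fund} with any element of positive degree. By Theorem \ref{sft} it descends to $Q_{n,2}$, where it is non-zero on $\tr(w)$.
\end{proof}

The hypothesis involves arbitrary noncommutative polynomials $u$. We replace it, in two steps, with finitely many conditions.

\subsection{Rank One Perturbations}

Given a trace $f$ of degree $m$, and square matrices $X,Y$ of any size $N$, put
$$P_f(X,Y)=\sum_{|w|=m}f(w)\,\tr\, w(X,Y).$$
The sum runs over all words of length $m$. The size $N$ is unrelated to $n$.

\begin{lem}\label{rankone}
Suppose that for all $N$, all $X,Y\in M_N(\C)$ and all idempotents $E$ of rank one, the polynomial
$$s\longmapsto P_f\big((1+sE)X,\,(1+sE)Y\big)$$
has degree at most $n$. Then $f(u^{n+1})=0$ for all $u\in A^+$.
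\end{lem}

\begin{proof}
Write $u=\sum u_ww$. We may discard the words longer than $m$. Let $V$ be the quotient of $A$ by the span of those words, and let $X,Y$ act on $V$ as left multiplication by $x,y$. Define $\varphi\in V^*$ by $\varphi(1)=1$ and $\varphi(w)=u_w$ for $1\leq|w|\leq m$. Then $E(v)=\varphi(v)\cdot 1$ is an idempotent of rank one, and for non-empty words $w_0,\dots,w_n$ of length at most $m$,
$$\tr\big(E\,w_0(X,Y)\cdots E\,w_n(X,Y)\big)=u_{w_0}\cdots u_{w_n}.$$

A contribution to the coefficient of $s^{n+1}$ is given by a word $w$ and a choice of $n+1$ of its $m$ positions, in front of which $E$ is inserted. Mark one of the chosen positions and rotate it to the front. This identifies the marked choices with the pairs consisting of one of $m$ rotations and a sequence $(w_0,\dots,w_n)$ of non-empty words of total length $m$. As $f$ is invariant under rotation, the coefficient of $s^{n+1}$ is
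$$\frac{m}{n+1}\sum_{w_0,\dots,w_n}u_{w_0}\cdots u_{w_n}\,f(w_0\cdots w_n)=\frac{m}{n+1}\,f(u^{n+1}).$$
By hypothesis it is zero.
\end{proof}

\subsection{Admissible Polynomials}

We record the exponents of $x$ in a word by commuting variables, as Formanek does in his construction of central polynomials \cite{Fo}.

\begin{defn}\label{adm}
Let $k\geq1$. A homogeneous polynomial $F\in\C[t_1,\dots,t_k]$ is $n$-admissible if it is invariant under cyclic rotation of its variables and has the following properties.
\begin{enumerate}
\item[$(i)$] $F$ has degree at most $n-1$ in each variable.
\item[$(ii)$] If two of the variables are set equal to $\tau$, then $F$ has degree at most $n-2$ in $\tau$.
\item[$(iii)$] For all sequences of variables $\mathbf a,\mathbf b,\mathbf c$, possibly empty, of total length $k-3$,
$$F(\tau,\mathbf a,\tau,\mathbf b,\tau,\mathbf c)+F(\tau,\mathbf a,\tau,\mathbf c,\tau,\mathbf b)=0.$$
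\item[$(iv)$] $F$ vanishes when four of the variables are equal.
\end{enumerate}
\end{defn}

The zero polynomial satisfies every degree bound, and a condition that needs more than $k$ variables is vacuous.

\begin{prop}\label{test}
If there is a non-zero $n$-admissible polynomial of degree $e$ in $k$ variables, then $C_{n,2}$ has an indecomposable element of bidegree $(e,k)$.
\end{prop}

\begin{proof}
Write the polynomial as $F=\sum F_{e_1\dots e_k}t_1^{e_1}\cdots t_k^{e_k}$, and let $m=e+k$. By cyclic invariance, the rule
$$f(yx^{e_1}yx^{e_2}\cdots yx^{e_k})=F_{e_1\dots e_k}$$
defines a non-zero trace $f$ of degree $m$, supported in bidegree $(e,k)$. By Lemma \ref{dual}, it suffices to verify the hypothesis of Lemma \ref{rankone}.

First we compute $P_f$. Marking an occurrence of $y$ and rotating it to the front gives
$$P_f(X,XZ)=\frac mk\sum F_{e_1\dots e_k}\,\tr\big(ZX^{e_1+1}\cdots ZX^{e_k+1}\big).$$
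Put $\widehat F=t_1\cdots t_kF$. If $X=\mathrm{diag}(\xi_1,\dots,\xi_N)$, this reads
\begin{equation}\label{walks}
P_f(X,XZ)=\frac mk\sum_{i_1,\dots,i_k=1}^N\widehat F(\xi_{i_1},\dots,\xi_{i_k})\,Z_{i_1i_2}Z_{i_2i_3}\cdots Z_{i_ki_1}.
\end{equation}

Now fix an idempotent $E$ of rank one, and put $X_s=(1+sE)X$ and $Y_s=(1+sE)Y$. The coefficients of $P_f(X_s,Y_s)$ as a polynomial in $s$ are polynomials in $X$ and $Y$. We may therefore assume that $X$ is invertible and that $X^{-1}(1-E)$ has $N$ distinct eigenvalues. Indeed, this is a Zariski open condition, and it holds for a diagonal $X$ with distinct non-zero entries in a basis where $E$ is diagonal. As $s\to+\infty$,
$$X_s^{-1}=X^{-1}\Big(1-\frac{s}{1+s}E\Big)\longrightarrow X^{-1}(1-E).$$
The limit has simple eigenvalues, exactly one of which is zero. Hence for large $s$ there are matrices $g_s$, converging to an invertible matrix, with
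$$g_s^{-1}X_sg_s=\mathrm{diag}(\xi_1,\dots,\xi_N),$$
where $\xi_2,\dots,\xi_N$ have finite non-zero limits. Since $\det X_s=(1+s)\det X$, we have $\xi_1=O(s)$. Moreover $X_s^{-1}Y_s=X^{-1}Y$. So $P_f(X_s,Y_s)$ is given by \eqref{walks} with $Z=g_s^{-1}X^{-1}Yg_s$, and this matrix stays bounded.

Sort the terms of \eqref{walks} by the number $j$ of indices equal to $1$. The terms with $j=0$ are bounded. Those with $j=1$ or $j=2$ are $O(s^n)$, by $(i)$ and $(ii)$. Those with $j\geq4$ vanish, by $(iv)$.

It remains to consider $j=3$. By cyclic invariance, the sum of these terms is $k/3$ times the sum over the index sequences of the form $(1,\alpha,1,\beta,1,\gamma)$, where the sequences $\alpha,\beta,\gamma$ avoid $1$. Such a sequence is a closed walk made of three loops at the vertex $1$. Exchanging $\beta$ and $\gamma$ is an involution on these walks which preserves the multiset of directed edges. So it preserves the product of entries of $Z$, and also $\xi_{i_1}\cdots\xi_{i_k}$. By $(iii)$ it changes the sign of $F$. The terms with $j=3$ thus add up to zero.

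Consequently $P_f(X_s,Y_s)=O(s^n)$, as required.
\end{proof}

\begin{rem}\label{small}
The polynomial $(t_1-t_2)^2(t_1+t_2)$ is $4$-admissible. It gives the generator of degree $5$ in $C_{4,2}$ used in the proof of Theorem \ref{intro}. In the same way, $(t_1-t_2)^2$ gives a generator of degree $4$ in $C_{3,2}$.
\end{rem}

\section{Construction of Admissible Polynomials}

We now prove Theorem \ref{main}. Fix a strict partition $\lambda$ with $\ell$ parts and $\lambda_1\leq n$, and consider the curve
$$\psi(t)=(t^{\lambda_1-1},\dots,t^{\lambda_\ell-1})\in\C^\ell.$$
Its coordinates have degree at most $n-1$, and its values span $\C^\ell$. We write $[v_1,\dots,v_\ell]$ for the determinant of $\ell$ vectors.

\subsection{First Case: An Odd Number of Parts}

Here $k=\ell$, and we take
$$F=[\psi(t_1),\dots,\psi(t_k)].$$
This polynomial is non-zero and homogeneous of degree $|\lambda|-k$. It is cyclically invariant because a cycle of odd length is an even permutation. It satisfies $(i)$, and it vanishes whenever two variables are equal, which gives $(ii)$, $(iii)$ and $(iv)$. Proposition \ref{test} applies.

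For $\lambda=(n,\dots,1)$ with $n$ odd, $F$ is the Vandermonde determinant, and this case is in substance Kuzmin's example.

\subsection{Second Case: An Even Number of Parts}

Now let $\ell\geq4$ be even, so that $k=\ell+1\geq5$ is odd. The determinant above is no longer cyclically invariant. We introduce one more variable through a divided difference, and then choose coefficients that restore property $(iii)$.

For $1\leq i\leq k$ put
$$D_i=(-1)^{i-1}[\psi(t_1),\dots,\psi(t_{i-1}),\psi(t_{i+1}),\dots,\psi(t_k)].$$
This is the $k\times k$ determinant whose $a$-th column is $(\delta_{ia},\psi(t_a))$. Thus for $i\neq j$ the sum $D_i+D_j$ is a determinant with two equal columns when $t_i=t_j$, and
$$F_{ij}=\frac{D_i+D_j}{t_i-t_j}=-F_{ji}$$
is a polynomial. It is homogeneous of degree $|\lambda|-\ell-1=|\lambda|-k$. Permuting columns shows that
\begin{equation}\label{equiv}
F_{ij}(t_{\pi(1)},\dots,t_{\pi(k)})=\sgn(\pi)\,F_{\pi(i)\pi(j)}(t_1,\dots,t_k)\qquad(\pi\in S_k).
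\end{equation}
So every $F_{ij}$ is obtained, up to sign, by renaming the variables in
\begin{equation}\label{F12}
F_{12}=-\left[\frac{\psi(t_1)-\psi(t_2)}{t_1-t_2},\ \psi(t_3),\dots,\psi(t_k)\right].
\end{equation}

\begin{lem}\label{easy}
Each $F_{ij}$ vanishes when two variables other than $t_i,t_j$ are equal. It has properties $(i)$, $(ii)$ and $(iv)$.
\end{lem}

\begin{proof}
It suffices to treat $F_{12}$. The first assertion and $(i)$ are visible in \eqref{F12}, and $(iv)$ follows from the first assertion.

For $(ii)$, there are two cases left up to symmetry. If $t_1=t_2=\tau$, the first column of \eqref{F12} becomes $\psi'(\tau)$, which has degree at most $n-2$. If $t_1=t_3=\tau$, then
$$F_{12}=\frac{[\psi(t_2),\psi(\tau),\psi(t_4),\dots,\psi(t_k)]}{\tau-t_2},$$
and the numerator has degree at most $n-1$ in $\tau$.
\end{proof}

For $1\leq p\leq k-1$ define
\begin{equation}\label{cdef}
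c(p)=\begin{cases}3p-k&\text{if $p$ is odd,}\\ 3p-2k&\text{if $p$ is even,}\end{cases}
\end{equation}
and set
$$F=\sum_{1\leq i<j\leq k}c(j-i)\,F_{ij}.$$
Since $k$ is odd, $c(k-p)=-c(p)$. Reading the argument of $c$ modulo $k$, we may therefore write $F=\frac12\sum_{i\neq j}c(j-i)F_{ij}$. A $k$-cycle is even, so \eqref{equiv} shows that $F$ is cyclically invariant. By Lemma \ref{easy} it has properties $(i)$, $(ii)$ and $(iv)$. Property $(iii)$ and the non-vanishing of $F$ both follow from the next computation.

\begin{lem}\label{triple}
Let $\mathbf a,\mathbf b,\mathbf c$ be sequences of variables of lengths $p-1$, $q-1$, $r-1$, where $p+q+r=k$. Put
$$W=[\psi(\tau),\psi'(\tau),\psi(\mathbf a),\psi(\mathbf b),\psi(\mathbf c)],$$
with $\psi$ applied to a sequence term by term. Then
$$F(\tau,\mathbf a,\tau,\mathbf b,\tau,\mathbf c)=(-1)^{q-1}\big(c(p)+c(q)+c(r)\big)\,W.$$
\end{lem}

\begin{proof}
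The variable $\tau$ occupies the positions $i_1=1$, $i_2=1+p$ and $i_3=1+p+q$. By Lemma \ref{easy}, $F_{ij}$ vanishes at this point unless both $i$ and $j$ are among these positions. Using $c(p+q)=-c(r)$, we see that the value of $F$ is that of
$$c(p)F_{i_1i_2}+c(q)F_{i_2i_3}+c(r)F_{i_3i_1}.$$
By \eqref{F12}, we have $F_{12}(\tau,\tau,\tau,\mathbf a,\mathbf b,\mathbf c)=W$. Let $\pi$ be the permutation that lists $i_1,i_2,i_3$ first, followed by the other positions in increasing order. It has $(p-1)+(p+q-2)$ inversions, so its sign is $(-1)^{q-1}$. By \eqref{equiv}, $F_{i_1i_2}$ takes the value $(-1)^{q-1}W$. Permuting $i_1,i_2,i_3$ cyclically does not change the sign of $\pi$, so $F_{i_2i_3}$ and $F_{i_3i_1}$ take the same value.
\end{proof}

As $p+q+r=k$ is odd, either all of $p,q,r$ are odd or exactly two of them are even. By \eqref{cdef},
\begin{equation}\label{csum}
c(p)+c(q)+c(r)=\begin{cases}0&\text{if $p,q,r$ are all odd,}\\ -2k&\text{otherwise.}\end{cases}
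\end{equation}

We verify $(iii)$. Exchanging $\mathbf b$ and $\mathbf c$ multiplies $W$ by $(-1)^{(q-1)(r-1)}$ and replaces $(-1)^{q-1}$ by $(-1)^{r-1}$. Hence Lemma \ref{triple} gives
$$F(\tau,\mathbf a,\tau,\mathbf c,\tau,\mathbf b)=(-1)^{qr-1}\,F(\tau,\mathbf a,\tau,\mathbf b,\tau,\mathbf c).$$
If $qr$ is even, this is $(iii)$. If $qr$ is odd, then $p,q,r$ are all odd, and both sides vanish by \eqref{csum}. So $F$ is $n$-admissible.

Finally, since $k\geq5$, we may take $(p,q,r)=(k-4,2,2)$. Then Lemma \ref{triple} and \eqref{csum} give the value $2kW$. The vectors $\psi(1)=(1,\dots,1)$ and $\psi'(1)=(\lambda_1-1,\dots,\lambda_\ell-1)$ are linearly independent, and they can be completed to a basis of $\C^\ell$ by values of $\psi$. Thus $W\neq0$, and so $F\neq0$. Proposition \ref{test} now completes the proof of Theorem \ref{main}. \qed

\begin{rem}
For $\ell=2$ we would have $k=3$, and \eqref{cdef} gives $c=0$. The exception in Theorem \ref{main} is a real one. The partitions $(2,1)$ and $(3,2)$ have sizes $3$ and $5$, and these are the degrees missing from $C_{2,2}$ and $C_{3,2}$, respectively.
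\end{rem}

Table \ref{check} compares Theorem \ref{main} in the highest degrees with the minimal generating sets computed in \cite{Dj}.

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $\lambda$ & Bidegree & A generator of this bidegree in \cite{Dj}\\
\hline
$4$ & $(4,3,2)$ & $(6,3)$ & $\tr(x^3yx^2yxy)$\\
$4$ & $(4,3,2,1)$ & $(5,5)$ & $\tr(x^3y^3x^2y^2)$\\
$5$ & $(5,4,3,2)$ & $(9,5)$ & $\tr(x^4y^3x^2yx^3y)$\\
$5$ & $(5,4,3,2,1)$ & $(10,5)$ & $\tr(x^4y^2x^3yx^2yxy)$\\
\hline
\end{tabular}
\end{center}
\caption{Bidegrees given by Theorem \ref{main} for $n=4$ and $n=5$.}\label{check}
\end{table}

\section{Other Simple Lie Algebras}

We prove Theorem \ref{lie} by restricting invariants to a Cartan subalgebra together with Kostant's cyclic elements. This section is independent of Sections 2 and 3.

Let $\h\subset\g$ be a Cartan subalgebra with Weyl group $\mathcal W$. Let $\alpha_1,\dots,\alpha_l$ be the simple roots, let $\alpha_0$ be the lowest root, and choose root vectors $e_0,\dots,e_l$. Up to a scalar, the only linear relation among these roots is $\sum m_i\alpha_i=0$, where the $m_i$ are positive integers with $m_0=1$ and $\sum m_i=h$. We use two results from \cite{Ko}: the element $e_0+\cdots+e_l$ is not nilpotent, and the basic invariants of $\g$ have degree at most $h$.

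\begin{proof}[Proof of Theorem \ref{lie}]
Write the points of $\g^{l+2}$ as $(X,Y_0,\dots,Y_l)$, and put $z=y_0^{m_0}\cdots y_l^{m_l}$. For an invariant $p$ and for $H\in\h$, invariance under the maximal torus gives an expansion
$$p(H,y_0e_0,\dots,y_le_l)=p_0(H)+p_1(H)z+p_2(H)z^2+\cdots,$$
in which $p_0$ is $\mathcal W$-invariant. Let $J\subset\C[\h]$ be the ideal generated by the homogeneous $\mathcal W$-invariants of positive degree. Since $(ab)_1=a_0b_1+a_1b_0$, every decomposable invariant $p$ has $p_1\in J$.

The polynomial $\delta=\prod_{\alpha\in\Phi^+}\alpha$ is not in $J$. For suppose that $\delta=\sum a_ib_i$, with the $a_i$ invariant and $\deg b_i<\deg\delta$. Every $\mathcal W$-alternating polynomial is divisible by $\delta$, so antisymmetrization kills each $b_i$. It fixes $\delta$, which is a contradiction. It therefore suffices to find a homogeneous invariant $p$ of degree $|\Phi^+|+h$ with $p_1=\delta$.

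Some basic invariant $P$ of $\g$ is non-zero at $e_0+\cdots+e_l$. By torus invariance, $P(\sum y_ie_i)$ is a non-zero multiple of a positive power of $z$. As $\deg P\leq h=\deg z$, we have $\deg P=h$, and after scaling $P(\sum y_ie_i)=z$. So the invariant $p=P(Y_0+\cdots+Y_l)$ has degree $h$ and $p_1=1$.

For $1\leq i\leq l$, define an operator on invariants by
$$(\partial_ip)(X,Y_0,\dots,Y_l)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\,p\big(X,Y_0,\dots,Y_i+\epsilon[X,Y_i],\dots,Y_l\big).$$
It raises the degree by one. Since $[H,e_i]=\alpha_i(H)e_i$, we have $(\partial_ip)_1=m_i\alpha_i\,p_1$. The simple roots span $\h^*$. So applying a suitable linear combination of products of $|\Phi^+|$ operators $\partial_i$ to $P(Y_0+\cdots+Y_l)$ gives the required invariant.
\end{proof}

\begin{rem}
For $\mathfrak{sl}_n$ the degree $|\Phi^+|+h$ is Kuzmin's $n(n+1)/2$. It equals $l(l+2)$ in types $B_l$ and $C_l$, and $(l-1)(l+2)$ in type $D_l$. In types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ it equals $12$, $36$, $48$, $81$, $150$. We do not claim that these lower bounds are sharp.
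\end{rem}

\end{document}
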